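\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\arank}{arank}

\title{Optimal Random Restriction Theorems\\ for Tensors and Polynomial Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bri\"et and Castro-Silva proved that a natural rank function typically retains a constant fraction of its value when a tensor or polynomial map is restricted to a random set of coordinates of density $\sigma$. We show that the best possible fraction is, over every field and at every density, the reciprocal of a combinatorial covering number. For $d$-tensors it is asymptotic to $\sigma^d$ as $\sigma\to0$. The same holds for polynomial maps of degree $d$ if the characteristic is positive or the rank is invariant under scaling, while for general natural ranks in characteristic zero it is asymptotic to $2(\sigma/4)^d$. We also lower the failure probability for polynomial maps of rank $r$ from $O(1/\sqrt{\log r})$ to $\exp(-\Omega_d(\sigma^d r))$, which is optimal.
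\end{abstract}

\section{Introduction}

Tensors and polynomials carry many notions of rank, among them the slice, partition, analytic, geometric and Schmidt ranks. Bri\"et and Castro-Silva~\cite{BCS} isolated a few axioms shared by these notions, and called the functions obeying them \emph{natural rank functions} (see Definitions~\ref{def:tensor} and~\ref{def:poly}). They proved that every such function is robust under sampling: if each coordinate of an object of large rank $r$ is kept independently with probability $\sigma$, then the result is likely to have rank at least $\kappa r$ for a constant $\kappa>0$.

For $d$-tensors and $\sigma<1/2$, the proof of \cite[Theorem~1.4]{BCS} gives the fraction $(\sigma/4)^d$, with a failure probability exponentially small in $r$. The result for polynomial maps of degree $d$ \cite[Theorem~1.8]{BCS} is the one needed in their work with Buhrman and Neumann on noisy decoding~\cite{BBCN}, and it is much weaker. Its proof gives the fraction $\sigma^{\Theta(2^d)}$ for small $\sigma$, and a failure probability of $O_{d,\sigma}(1/\sqrt{\log r})$. Diagonal examples show that the fraction cannot exceed $\sigma^d$ in either setting.

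Later progress has concerned particular ranks. Continuing the study of small subtensors of high rank begun in~\cite{Karam, DK}, Methawisal~\cite{Meth} found such subtensors of linear size for the slice rank and, over perfect fields, for the partition rank. For the slice rank and $d\geq3$, \cite[Theorem~4.2]{Meth} also gives a random restriction theorem with the fraction $2\sigma^d/d$ and an exponential tail. We know of no earlier improvement for natural rank functions in general.

In this paper we identify the best fraction in both theorems of~\cite{BCS}, and we prove an exponential tail bound for polynomial maps.

\subsection{The quadratic case}

The following special case shows where our constants come from. We write $I\sim[n]_\sigma$ for a random set which contains each element of $[n]$ independently with probability $\sigma$, and $\phi_{|I}$ for the map obtained from $\phi$ by setting the variables outside $I$ to zero.

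\begin{proposition}
If $\charac\F=2$, then every natural rank function and every polynomial map $\phi:\F^n\to\F^k$ of degree at most $2$ satisfy $\Exp_{I\sim[n]_{3/7}}\rk(\phi_{|I})\geq \rk(\phi)/7$.
\end{proposition}

\begin{proof}
Label the variables by independent uniform points of the Fano plane. For a line $\ell$, let $I_\ell\sim[n]_{3/7}$ be the set of variables whose label lies on $\ell$. A monomial involves at most two labels, so it survives in $1$, $3$ or $7$ of the restrictions $\phi_{|I_\ell}$. Hence $\phi=\sum_\ell\phi_{|I_\ell}$. Now apply sub-additivity and take expectations.
\end{proof}

We will see that a slight increase of the density turns such a bound on the mean into an exponential tail bound. We will also see that identities like the one above are the \emph{only} reason for a natural rank to survive. In particular, $1/7$ is the best constant for quadratic maps in characteristic two at every density in $(3/7,1)$.

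\subsection{Main results and outline of the paper}

Throughout, $\F$ is an arbitrary field and $d\geq1$. For a tensor $T\in\bigotimes_{i=1}^d\F^{[n_i]}$, we write $T_{|I_{[d]}}$ for its restriction to $I_1\times\dots\times I_d$. Our first result compares every tensor with a diagonal one.

\begin{theorem}\label{thm:tensor}
Let $\sigma\in(0,1]$ and $\kappa=\big(\frac{\sigma}{1+\sigma}\big)^d$. Let $\rk$ be a natural rank function, let $T$ be a $d$-tensor with $\rk(T)=r$, and let the sets $I_i\sim[n_i]_\sigma$ be independent. Then
\[
\Exp\, z^{\rk(T_{|I_{[d]}})}\leq(1-\kappa+\kappa z)^r\qquad\text{for all } z\in(0,1].
\]
In particular, $\Pr\big[\rk(T_{|I_{[d]}})\leq(1-\eps)\kappa r\big]\leq e^{-\eps^2\kappa r/2}$ for all $\eps\in(0,1)$.
\end{theorem}

The slice rank of a diagonal tensor is the size of its support~\cite{Tao}, so in that case the first inequality is an equality with $\sigma^d$ in place of $\kappa$. Thus both the fraction and the large deviation rate are asymptotically optimal as $\sigma\to0$. For the slice rank, Theorem~\ref{thm:tensor} improves on \cite[Theorem~4.2]{Meth} when $(1+\sigma)^d<d/2$, and is weaker when $(1+\sigma)^d>d/2$.

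Call a rank function \emph{scale-invariant} if $\rk(c\phi)=\rk(\phi)$ for all $c\in\F^\times$. All of the standard ranks have this property.

\begin{theorem}\label{thm:poly}
Let $\sigma\in(0,1]$, let $\rk$ be a natural rank function, and let $\phi:\F^n\to\F^k$ be a polynomial map of degree at most $d$ with $\rk(\phi)=r$.
\begin{enumerate}
\item With $\kappa=\frac1{20}(\sigma/6)^d$, we have $\Pr_{I\sim[n]_\sigma}\big[\rk(\phi_{|I})\leq\kappa r\big]\leq e^{-\kappa r}$.
\item Suppose that $\rk$ is scale-invariant or that $\charac\F>0$. If $\eps\in(0,1)$ and $\sigma\leq\sigma_0(d,\eps,\charac\F)$, then
\[
\Pr_{I\sim[n]_\sigma}\big[\rk(\phi_{|I})\leq(1-\eps)\sigma^d r\big]\leq e^{-\eps^2\sigma^d r/(3d)}.
\]
\end{enumerate}
\end{theorem}

For $d\geq2$, a sum of $r$ multilinear monomials of degree $d$ in disjoint variables has Schmidt rank $r$, since its partial derivatives cut out a variety of codimension $2r$. The rank of its restriction is then binomial with parameters $r$ and $\sigma^d$. So the fraction in part~2 is asymptotically optimal, and both exponents are optimal for small $\sigma$ up to a factor depending on $d$.

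We now turn to the exact answer at a given density.

\begin{definition}[Threshold]
The \emph{threshold} of a class of rank functions at density $\sigma$ is the supremum of the $\kappa$ with the following property. For every $\eps>0$ there is an $R$ such that, for each rank function in the class and each object of rank $r\geq R$, the random restriction has rank at least $\kappa r$ with probability at least $1-\eps$.
\end{definition}

Let $\Gamma$ be either $\{\pm1\}$ or $\F^\times$, and call $\rk$ \emph{$\Gamma$-invariant} if $\rk(c\phi)=\rk(\phi)$ for all $c\in\Gamma$. On polynomial maps, the first choice gives all natural rank functions and the second gives the scale-invariant ones.

\begin{definition}[Covers]
A \emph{box cover} of a product $\Omega_1\times\dots\times\Omega_d$ of finite probability spaces is a list of boxes $B_j=B_j^1\times\dots\times B_j^d$ whose indicator functions sum to $1$ in $\F$. Its \emph{density} is the largest measure of a side $B_j^i$.

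A \emph{$d$-cover} of a finite probability space $(\Omega,\mu)$ is a list of sets $B_j\subseteq\Omega$ with coefficients $c_j\in\Gamma$ such that
\begin{equation}\label{eq:cover}
\sum_{j:\,S\subseteq B_j}c_j=1\ \text{ in }\F\qquad\text{for all }S\subseteq\Omega\text{ with }0\leq|S|\leq d.
\end{equation}
Its \emph{density} is $\max_j\mu(B_j)$.

The \emph{size} of a cover is the length of the list. We write $P_d(\sigma)$ and $N_d(\sigma)$ for the least size of a box cover and of a $d$-cover, respectively, of density strictly less than $\sigma$. The probability spaces may be chosen freely.
\end{definition}

\begin{theorem}\label{thm:threshold}
Let $\sigma\in(0,1)$. The natural rank functions on $d$-tensors have threshold $1/P_d(\sigma)$. The $\Gamma$-invariant natural rank functions on polynomial maps of degree at most $d$ have threshold $1/N_d(\sigma)$.

More precisely, let $L$ denote the relevant one of $P_d(\sigma)$ and $N_d(\sigma)$, and let $X$ denote the rank of the random restriction of an object of rank $r$.
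\begin{enumerate}
\item There is a $\lambda=\lambda(d,\sigma,\F,\Gamma)>0$ such that $\Pr[X\leq r/L-t]\leq e^{-\lambda t}$ for all $t\geq0$.
\item For every $r>0$, some rank function in the class and some object of rank $r$ satisfy $\Pr[X\leq r/L]\geq3^{-d}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:values}
Let $\sigma\in(0,1)$ and $m=\lfloor1/\sigma\rfloor+1$.
\begin{enumerate}
\item We have $\sigma^{-d}<P_d(\sigma)\leq m^d$. If $\charac\F=0$, then $P_d(\sigma)\geq m^d-\binom d2m^{d-2}$, and moreover $P_d(\sigma)=m^d$ when $d\leq2$ or $\sigma>1/2$.
\item If $q>1$ is a power of $\charac\F$, then $P_d(1/q)=N_d(1/q)=1+q+\dots+q^d$.
\item If $\sigma>d/(d+1)$, or if $\charac\F=2$ and $\sigma>(2^d-1)/(2^{d+1}-1)$, then $N_d(\sigma)=2^{d+1}-1$.
\item If $\Gamma=\F^\times$ or $\charac\F>0$, then $N_d(\sigma)=(1+o(1))\,\sigma^{-d}$ as $\sigma\to0$.
\item If $\Gamma=\{\pm1\}$ and $\charac\F=0$, then $N_d(\sigma)=(\frac12+o(1))(4/\sigma)^d$ as $\sigma\to0$.
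\end{enumerate}
\end{theorem}

By part~1, the constant of Theorem~\ref{thm:tensor} is exactly the threshold in characteristic zero when $d=2$ and $1/\sigma\geq2$ is an integer. By part~5, the hypothesis in the second part of Theorem~\ref{thm:poly} cannot be dropped, and the base $6$ in its first part cannot be lowered below $4$.

Section~\ref{sec:tensors} treats tensors and Section~\ref{sec:poly} treats polynomial maps. In Section~\ref{sec:discussion} we give an application, explain why a closed formula for the threshold at all densities is out of reach, and list what remains open.

\subsection{Notation}

A function $f:2^{[n]}\to\R$ is \emph{monotone and $1$-Lipschitz} if $0\leq f(I\cup\{i\})-f(I)\leq1$ for all $I$ and $i$. We abbreviate $\Exp_{I\sim[n]_\sigma}f(I)$ to $\Exp_\sigma f$, which is non-decreasing in $\sigma$ when $f$ is monotone. Restricted tensors are extended by zero. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

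\section{Tensors}\label{sec:tensors}

We use the axioms of~\cite{BCS}. Here $(\F^\infty)^{\otimes d}$ is the space of finitely supported $d$-tensors.

\begin{definition}\label{def:tensor}
A function $\rk:(\F^\infty)^{\otimes d}\to\R_+$ is a \emph{natural rank function} if $\rk(0)=0$, if $\rk(S+T)\leq\rk(S)+\rk(T)$ for all $S,T$, and if
\[
\rk(T_{|I_{[d]}})\leq\rk(T_{|J_{[d]}})\leq\rk(T_{|I_{[d]}})+\sum_{i=1}^d|J_i\setminus I_i|
\qquad\text{whenever } I_i\subseteq J_i \text{ for all } i.
\]
\end{definition}

\subsection{Concentration for monotone functions}

All our tail bounds come from the next lemma, which replaces both the two-point inequality and the junta theorem used in~\cite{BCS}. It is a variant of Talagrand's one-sided inequality for two product measures on the cube \cite[Section~2.3]{Talagrand}. We include the short proof.

\begin{lemma}\label{lem:sprinkle}
Let $f:2^{[n]}\to\R$ be monotone and $1$-Lipschitz. If $\lambda>0$ and $\rho,\sigma\in[0,1]$ satisfy $1-\sigma+\sigma e^{-\lambda}\leq e^{-\lambda\rho}$, then
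\[
\Exp_\sigma e^{-\lambda f}\leq e^{-\lambda\Exp_\rho f}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $\delta\in[0,1]$, concavity of $u\mapsto u^\delta$ gives
\[
1-\sigma+\sigma e^{-\lambda\delta}\leq(1-\sigma+\sigma e^{-\lambda})^\delta\leq e^{-\lambda\rho\delta}.
\]
For $I\subseteq[n-1]$, put $g(I)=(1-\rho)f(I)+\rho f(I\cup\{n\})$. Taking $\delta=f(I\cup\{n\})-f(I)$ above, we get
\[
(1-\sigma)e^{-\lambda f(I)}+\sigma e^{-\lambda f(I\cup\{n\})}\leq e^{-\lambda g(I)}.
\]
The function $g$ is monotone and $1$-Lipschitz, and $\Exp_\rho g=\Exp_\rho f$. Average over $I\sim[n-1]_\sigma$ and apply the inductive hypothesis to $g$.
\end{proof}

\begin{corollary}\label{cor:tail}
If $f:2^{[n]}\to\R$ is monotone and $1$-Lipschitz and $0<\rho<\sigma\leq1$, then
\[
\Pr_{I\sim[n]_\sigma}\big[f(I)\leq\Exp_\rho f-t\big]\leq(\rho/\sigma)^{2t}\qquad\text{for all }t\geq0.
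\]
\end{corollary}

\begin{proof}
Let $\lambda=2\ln(\sigma/\rho)$. Since $1-e^{-\lambda}\geq\lambda e^{-\lambda/2}$, we have $1-\sigma(1-e^{-\lambda})\leq1-\lambda\rho\leq e^{-\lambda\rho}$. Apply Lemma~\ref{lem:sprinkle} and Markov's inequality.
\end{proof}

For sub-additive functions we can bound the mean by the random partition argument of \cite[Section~2.1]{BCS}.

\begin{lemma}\label{lem:binomial}
Let $f:2^{[n]}\to\R_+$ be monotone and $1$-Lipschitz, with $f(I\cup J)\leq f(I)+f(J)$ for all disjoint $I,J$. Then, for $\sigma\in(0,1]$ and $y\in(0,1)$,
\[
\Exp_\sigma(1-y)^f\leq\Big(1-\frac{\sigma y}{1+\sigma}\Big)^{f([n])}.
\]
\end{lemma}

\begin{proof}
Write $\ell(u)=-\ln(1-u)$, and set $\lambda=\ell(y)$ and $\rho=\ell(\sigma y)/\ell(y)\in(0,1]$. Then $1-\sigma+\sigma e^{-\lambda}=e^{-\lambda\rho}$. Split $[n]$ uniformly at random into $h=\lceil1/\rho\rceil$ labelled parts. Each part has distribution $[n]_{1/h}$, so
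\[
f([n])\leq h\,\Exp_{1/h}f\leq(1+1/\rho)\,\Exp_\rho f.
\]
Lemma~\ref{lem:sprinkle} now gives
\[
-\ln\Exp_\sigma(1-y)^f\geq f([n])\Big(\frac1{\ell(y)}+\frac1{\ell(\sigma y)}\Big)^{-1}.
\]
Let $y'=\sigma y/(1+\sigma)$. Since $u/\ell(u)$ is decreasing and $y'\leq\sigma y\leq y$,
\[
\frac1{\ell(y)}+\frac1{\ell(\sigma y)}\leq\Big(\frac1y+\frac1{\sigma y}\Big)\frac{y'}{\ell(y')}=\frac1{\ell(y')}.\qedhere
\]
\end{proof}

\subsection{The Random Restriction Theorem}

As in the proof of \cite[Theorem~4.2]{Meth} for a fractional slice rank, we follow the generating function through the $d$ restrictions.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
We may assume $z<1$. Let $T_i$ be the tensor obtained by restricting the first $i$ index sets of $T$ to $I_1,\dots,I_i$, and let $y_i=(1-z)\big(\frac\sigma{1+\sigma}\big)^{d-i}$. For fixed $I_1,\dots,I_{i-1}$, the function $I_i\mapsto\rk(T_i)$ satisfies the hypotheses of Lemma~\ref{lem:binomial}, and its value at $[n_i]$ is $\rk(T_{i-1})$. Hence
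\[
\Exp(1-y_i)^{\rk(T_i)}\leq\Exp(1-y_{i-1})^{\rk(T_{i-1})}\qquad(1\leq i\leq d).
\]
Chaining these inequalities proves the first claim. With $z=1-\eps$, Markov's inequality bounds the probability in the second claim by $(1-\eps)^{-(1-\eps)\kappa r}e^{-\eps\kappa r}\leq e^{-\eps^2\kappa r/2}$.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} for tensors]
Parts~1 and~2 together determine the threshold, so it suffices to prove them. Let $L=P_d(\sigma)$.

For part~1, fix a box cover $B_1,\dots,B_L$ of density $\rho<\sigma$. Give each element of each $[n_i]$ an independent random label from $\Omega_i$, and let $A_j$ be the box of index tuples whose labels lie in $B_j$. Then $T=\sum_jT_{|A_j}$. The sides of $A_j$ are independent random sets of densities at most $\rho$. By sub-additivity and monotonicity, the expected rank of a restriction of density $\rho$ is therefore at least $r/L$. The rank of a restriction is a monotone $1$-Lipschitz function on the subsets of the disjoint union of the $[n_i]$, so Corollary~\ref{cor:tail} applies.

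For part~2, call $B\subseteq[n]$ \emph{small} if $|B|<\sigma(n-r)$. By the central limit theorem, we can choose $n>r$ so that $I\sim[n]_\sigma$ is small with probability at least $1/3$. Let $T$ be the all-ones tensor on $[n]^d$, and consider two kinds of \emph{atoms}:
\begin{itemize}
\item the restrictions of $T$ to boxes with small sides, each of cost $r/L$;
\item the tensors supported on a single slice, each of cost $1$.
\end{itemize}
Define $\rk(S)$ to be the minimum of $r$ and the total costs of all expressions of $S$ as a finite sum of atoms. This function is sub-additive and vanishes at $0$. It is monotone because a restriction of an atom is an atom of the same kind. It has the Lipschitz property because adding one index to a restriction adds an atom of cost $1$. So $\rk$ is natural, and $\rk(T_{|I_{[d]}})\leq r/L$ with probability at least $3^{-d}$.

Suppose that $\rk(T)<r$. Then $T$ is a sum of fewer than $L$ atoms of the first kind and fewer than $r$ of the second. Delete the index of each slice that was used. This leaves sets $\Omega_i\subseteq[n]$ of size greater than $n-r$. Under the uniform measures, the atoms of the first kind give a box cover of $\prod_i\Omega_i$ of density less than $\sigma$ and size less than $L$. This is a contradiction, so $\rk(T)=r$.
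\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values} for $P_d$]
The grid of points of $[m]^d$ shows that $P_d(\sigma)\leq m^d$. For the lower bound we use Sch\"onheim's argument~\cite{Schonheim}. In an optimal cover, the boxes whose last side contains a given $\omega\in\Omega_d$ project to a box cover in dimension $d-1$. Averaging over $\omega$ gives
\begin{equation}\label{eq:schonheim}
P_{d-1}(\sigma)<\sigma P_d(\sigma),\qquad\text{where }P_0(\sigma)=1.
\end{equation}
Hence $P_d(\sigma)>\sigma^{-d}$, and $P_d(1/q)\geq1+q+\dots+q^d$ for every integer $q\geq2$.

Suppose that $q>1$ is a power of $\charac\F$, and give the $d$-dimensional projective space over $\F_q$ the uniform measure. It has $1+q+\dots+q^d$ hyperplanes, each of measure $(q^d-1)/(q^{d+1}-1)<1/q$. (For their role in ordinary covering problems, see~\cite{FF}.) A set of at most $d$ points spans a vector space of some dimension $s\leq d$, and so lies in exactly
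\begin{equation}\label{eq:projective}
1+q+\dots+q^{d-s}\equiv1\pmod q
\end{equation}
hyperplanes. The boxes $H^d$, with $H$ a hyperplane, thus form a box cover. This proves part~2 for $P_d$.

Now let $\charac\F=0$, so that box covers are partitions into boxes. The case $d=1$ is clear, so let $d\geq2$. Take an optimal partition and discard the points of measure zero. Let $B$ be the box containing a random point $\omega$, and put $Y_i=\sigma/\mu_i(B^i)>1$, where $\mu_i$ is the measure on $\Omega_i$. With $s=1/\sigma$, the number of boxes is $s^d\,\Exp\prod_iY_i$.

If we fix all coordinates of $\omega$ but the $i$th, then the conditional mean of $Y_i$ is $\sigma$ times the number of boxes meeting the resulting line. This number exceeds $s$, so $\Exp Y_i\geq\sigma m$. Using $\prod_iY_i>1+\sum_i(Y_i-1)$, and then Taylor's theorem with $0<m-s\leq1$, we find
\[
P_d(\sigma)>s^d+ds^{d-1}(m-s)\geq m^d-\binom d2m^{d-2}.
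\]
For $d=2$ this reads $P_2(\sigma)>m^2-1$, so $P_2(\sigma)=m^2$.

Finally, if $\sigma>1/2$ then $m=2$. Alon, Bohman, Holzman and Kleitman~\cite{ABHK} proved that a partition of a finite $d$-dimensional box into boxes all of whose sides are proper subsets has at least $2^d$ parts. Hence $P_d(\sigma)=2^d$.
\end{proof}

\section{Polynomial maps}\label{sec:poly}

Let $\Pol_{\leq d}(\F^\infty,\F^k)$ be the space of $k$-tuples of polynomials of degree at most $d$ in the variables $x_1,x_2,\dots$. The axioms of~\cite{BCS} are now as follows.

\begin{definition}\label{def:poly}
A function $\rk:\Pol_{\leq d}(\F^\infty,\F^k)\to\R_+$ is a \emph{natural rank function} if $\rk(0)=0$ and, for all $\phi,\psi,I,J$,
\begin{gather*}
\rk(-\phi)=\rk(\phi),\qquad\rk(\phi+\psi)\leq\rk(\phi)+\rk(\psi),\\
\rk(\phi_{|I})\leq\rk(\phi),\qquad\rk(\phi_{|I\cup J})\leq\rk(\phi_{|I})+|J|.
\end{gather*}
\end{definition}

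The function $I\mapsto\rk(\phi_{|I})$ is monotone and $1$-Lipschitz, but it need not be sub-additive. Corollary~\ref{cor:tail} does not require sub-additivity, so our task is to estimate the mean.

\subsection{The proof in expectation}

\begin{lemma}\label{lem:mean}
Suppose there is a $d$-cover of size $N$ and density at most $\rho$. Then every $\Gamma$-invariant natural rank function and every $\phi:\F^n\to\F^k$ of degree at most $d$ satisfy
\[
\Exp_{I\sim[n]_\rho}\rk(\phi_{|I})\geq\rk(\phi)/N.
\]
\end{lemma}

\begin{proof}
Choose independent labels $\omega_1,\dots,\omega_n\sim\mu$, and let $I_j=\{i:\omega_i\in B_j\}$, so that $I_j\sim[n]_{\mu(B_j)}$. The variables of a monomial of $\phi$ carry a set $S$ of at most $d$ labels, and the monomial survives in $\phi_{|I_j}$ exactly when $S\subseteq B_j$. By~\eqref{eq:cover}, $\phi=\sum_jc_j\phi_{|I_j}$. Therefore $\rk(\phi)\leq\sum_j\rk(\phi_{|I_j})$. Take expectations and use monotonicity.
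\end{proof}

For $B,S\subseteq\Omega$, let $\chi_B(S)$ be $1$ if $S\subseteq B$ and $0$ otherwise. Then~\eqref{eq:cover} says that $\sum_jc_j\chi_{B_j}$ equals $1$ on all sets of size at most $d$. By inclusion--exclusion,
\begin{equation}\label{eq:delta}
\sum_{U\subseteq S}(-1)^{|S\setminus U|}\chi_U\quad\text{equals $1$ at $S$ and $0$ at every other set.}
\end{equation}
So if $|S|\leq d$, we can change the value of such a sum at $S$ alone, by any element of $\Gamma$, at the price of at most $2^d$ further sets of size at most $d$. We call this a \emph{correction} at $S$.

\begin{lemma}\label{lem:crude}
For every $\rho\in(0,1]$ there is a $d$-cover with coefficients $\pm1$, density at most $\rho$ and size at most $e(2e/\rho)^d$.
\end{lemma}

\begin{proof}
Let $\Omega=[v]$ with the uniform measure, where $v=\lceil d/\rho\rceil\leq(d+1)/\rho$. Start from the empty list and make one correction at each set of size at most $d$. The density is at most $d/v\leq\rho$, and the size is at most $2^d\sum_{j\leq d}\binom vj\leq(2ev/d)^d\leq e(2e/\rho)^d$.
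\end{proof}

\subsection{Optimal covers}

Here we complete the proof of Theorem~\ref{thm:values}. The sets of a $d$-cover which contain a given point $\omega$ form a $(d-1)$-cover, as one sees by applying~\eqref{eq:cover} to $S\cup\{\omega\}$. So~\eqref{eq:schonheim} also holds for $N_d$, and we obtain
\begin{equation}\label{eq:lower}
N_d(\sigma)>\sigma^{-d},\qquad N_d(1/q)\geq1+q+\dots+q^d\quad\text{for integers }q\geq2.
\end{equation}

\begin{proof}[Proof of parts 2 and 3 for $N_d$]
By~\eqref{eq:projective}, the hyperplanes of projective space form a $d$-cover with all coefficients equal to $1$. With~\eqref{eq:lower}, this proves part~2. The case $q=2$ gives the upper bound of part~3 in characteristic two. For $\sigma>d/(d+1)$, apply~\eqref{eq:delta} with $S=\Omega=[d+1]$. It shows that the proper subsets $U\subset\Omega$, with coefficients $(-1)^{d-|U|}$, form a $d$-cover of size $2^{d+1}-1$ and density $d/(d+1)$.

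For the lower bound we use a fact due to Frankl and Pach~\cite{FP}, whose proof works over any field: if a nontrivial combination $\sum_Ba_B\chi_B$ of distinct sets vanishes on all sets of size at most $d$, then it has at least $2^{d+1}$ nonzero terms. Indeed, evaluation at $\emptyset$ shows that there are at least two terms, which settles $d=0$. For $d\geq1$, pick a point $\omega$ lying in some but not all of the sets involved. The sum of the terms with $\omega\in B$ vanishes on all sets of size at most $d-1$, hence so does the sum of the other terms, and induction applies to both.

In a cover of density less than $1$, no $B_j$ equals $\Omega$. Applying the fact to $\chi_\Omega-\sum_jc_j\chi_{B_j}$, after collecting like terms, shows that the size is at least $2^{d+1}-1$.
\end{proof}

For the asymptotic statements we need designs. A \emph{Steiner system} $S(d,b,v)$ is a family of $b$-subsets of $[v]$, called blocks, such that each $d$-subset lies in exactly one block. It has $(v)_d/(b)_d$ blocks, and for $j\leq d$ each $j$-subset lies in a fraction $(b)_j/(v)_j$ of them.

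\begin{theorem}[Keevash~\cite{Keevash}; see also~\cite{GKLO}]\label{thm:keevash}
Fix $b>d\geq1$. If $v$ is sufficiently large and $\binom{b-j}{d-j}$ divides $\binom{v-j}{d-j}$ for all $0\leq j<d$, then an $S(d,b,v)$ exists.
\end{theorem}

The divisibility conditions hold whenever $v\equiv d-1\pmod{(b)_d}$. In the next two proofs, $[v]$ carries the uniform measure.

\begin{proof}[Proof of part 4]
Fix $b>d$. For small $\sigma$, there is an $S(d,b,v)$ with $b/\sigma<v\leq b/\sigma+(b)_d$. The sum of $\chi_B$ over its blocks equals $1$ on all $d$-sets. Each of the $O(v^{d-1})$ smaller sets can be repaired by at most one correction if $\Gamma=\F^\times$, and by fewer than $p$ corrections if $\charac\F=p>0$. The resulting $d$-cover has density $b/v<\sigma$ and size $(v)_d/(b)_d+O(v^{d-1})$. Hence
\[
\limsup_{\sigma\to0}\sigma^dN_d(\sigma)\leq b^d/(b)_d,
\]
which tends to $1$ as $b\to\infty$. The lower bound is in~\eqref{eq:lower}. Note that the rate of convergence depends only on $d$ and $\charac\F$.
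\end{proof}

When $\Gamma=\{\pm1\}$ and $\charac\F=0$, these repairs are no longer negligible, because a $j$-set is covered about $v^{d-j}$ times. The excess has to be cancelled by blocks of other sizes, and the best sizes are dictated by polynomial extrapolation.

\begin{proof}[Proof of part 5]
Let $C_d$ be the Chebyshev polynomial, defined by $C_d(\cos\theta)=\cos d\theta$. The polynomial $C_d(2x-1)$ has leading coefficient $2^{2d-1}$.

\smallskip
\emph{The lower bound.} Consider a $d$-cover of size $N$ and density less than $\sigma$. The identities~\eqref{eq:cover} now hold in $\Z$. Averaging them over $S=\{\omega_1,\dots,\omega_i\}$, with independent $\omega_1,\dots,\omega_i\sim\mu$, gives $\sum_jc_j\mu(B_j)^i=1$ for $0\leq i\leq d$. So $\sum_jc_jQ(\mu(B_j))=Q(1)$ for each real polynomial $Q$ of degree at most $d$. The polynomial $Q(x)=C_d(2x/\sigma-1)$ is bounded by $1$ in absolute value on $[0,\sigma]$, and therefore
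\[
N\geq C_d(2/\sigma-1)=(2^{2d-1}+o(1))\,\sigma^{-d}.
\]

\emph{The block sizes.} For $0\leq i\leq d$, let $t_i=(1-\cos(i\pi/d))/2$. Fix a large integer $b$ and put $b_i=\lfloor t_ib\rfloor$, so that $b_0=0$ and $d<b_1<\dots<b_d=b$. Let $\beta_i=\prod_{j\neq i}(b_i-b_j)^{-1}$. By Lagrange interpolation, $\sum_i\beta_iQ(b_i)$ is the coefficient of $x^d$ in $Q$ whenever $\deg Q\leq d$. In particular,
\begin{equation}\label{eq:lagrange}
\sum_{i=0}^d\beta_i\,(b_i)_j=\begin{cases}0&\text{if }0\leq j<d,\\1&\text{if }j=d.\end{cases}
\end{equation}
The polynomial $C_d(2x-1)$ takes the value $(-1)^{d-i}$ at $t_i$. The same formula at the nodes $t_i$ thus shows that
\begin{equation}\label{eq:chebyshev}
\lim_{b\to\infty}b^d\sum_{i=0}^d|\beta_i|=\sum_{i=0}^d\prod_{j\neq i}|t_i-t_j|^{-1}=2^{2d-1}.
\end{equation}

\emph{A random gadget.} By Theorem~\ref{thm:keevash}, we can fix $w>b$ such that a system $\mathcal D_i$ of type $S(d,b_i,w)$ exists for every $1\leq i\leq d$. Let $\mathcal D_0=\{\emptyset\}$, and for $0\leq i\leq d$ put
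\[
g_i=\sum_{B\in\mathcal D_i}\chi_B,\qquad\alpha_i=\frac{\beta_i\,(w)_d}{|\mathcal D_i|}.
\]
If $S\subseteq[w]$ has size $j\leq d$, then $g_i(S)=|\mathcal D_i|\,(b_i)_j/(w)_j$. By~\eqref{eq:lagrange}, the real combination $\sum_i\alpha_ig_i$ equals $1$ on the $d$-subsets of $[w]$ and $0$ on the smaller subsets. In particular, $\alpha_1+\dots+\alpha_d=1$.

We round the $\alpha_i$ to integers. Take $\xi$ uniform in $[0,1)$ and set
\[
M_i=\lfloor\xi+\alpha_0+\dots+\alpha_i\rfloor-\lfloor\xi+\alpha_0+\dots+\alpha_{i-1}\rfloor,
\]
where the second term is $\lfloor\xi\rfloor=0$ for $i=0$. Then $M_i\in\{\lfloor\alpha_i\rfloor,\lceil\alpha_i\rceil\}$ and $\Exp M_i=\alpha_i$, which implies $\Exp|M_i|=|\alpha_i|$. Moreover, $M_1+\dots+M_d=1$ always.

The bounded random function $h=\sum_iM_ig_i$ therefore equals $1$ on every $d$-subset of $[w]$, and has mean zero on every smaller subset. It is a sum of terms $\pm\chi_B$ with $|B|\leq b$, and the expected number of terms is $\sum_i|\alpha_i||\mathcal D_i|=(w)_d\sum_i|\beta_i|$.

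\smallskip
\emph{The cover.} Keep $b$ and $w$ fixed; implied constants may depend on them. For small $\sigma$, there is an $S(d,w,v)$ with $b/\sigma<v\leq b/\sigma+(w)_d$. Place an independent copy of $h$ on each of its $(v)_d/(w)_d$ blocks, and let $G$ be the sum of the copies. A copy vanishes on sets not contained in its block, so $G$ equals $1$ on every $d$-subset of $[v]$.

If $|S|=j<d$, then $G(S)$ is a sum of $O(v^{d-j})$ independent bounded integer random variables of mean zero. Hence $\Exp|G(S)-1|=O(v^{(d-j)/2})$. Make $|G(S)-1|$ corrections at each such $S$. This yields a $d$-cover with coefficients $\pm1$ and density at most $b/v<\sigma$. Its expected size is at most
\[
(v)_d\sum_i|\beta_i|+\sum_{j<d}O\big(v^{j+(d-j)/2}\big)\leq v^d\sum_i|\beta_i|+O(v^{d-1/2}).
\]
It follows that $\limsup_{\sigma\to0}\sigma^dN_d(\sigma)\leq b^d\sum_i|\beta_i|$. Let $b\to\infty$ and use~\eqref{eq:chebyshev}.
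\end{proof}

\subsection{The Random Restriction Theorem}

In this subsection we write $f(I)=\rk(\phi_{|I})$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For part~1, let $\rho=\sigma e^{-1/d}$. Lemmas~\ref{lem:mean} and~\ref{lem:crude} give
\[
\Exp_\rho f\geq e^{-2}\Big(\frac\sigma{2e}\Big)^dr=\frac19\Big(\frac3e\Big)^{d+2}\Big(\frac\sigma6\Big)^dr.
\]
The inequality $e^x\geq ex$ shows that $(3/e)^{d+2}\geq e\ln(3/e)\,(d+2)\geq(d+2)/4$. So $\Exp_\rho f\geq(1+d/2)\kappa r$, and Corollary~\ref{cor:tail} with $t=d\kappa r/2$ proves the claim.

For part~2, let $\rho=\sigma e^{-\eps/(2d)}$. By part~4 of Theorem~\ref{thm:values}, we have $1/N_d(\rho)\geq(1-\eps/6)\rho^d$ once $\sigma$ is small enough. Lemma~\ref{lem:mean} then gives
\[
\Exp_\rho f\geq(1-\eps/6)e^{-\eps/2}\sigma^dr\geq(1-2\eps/3)\sigma^dr.
\]
Apply Corollary~\ref{cor:tail} with $t=\eps\sigma^dr/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} for polynomial maps]
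Let $L=N_d(\sigma)$, and let $\rho<\sigma$ be the density of an optimal cover. Part~1 follows from Lemma~\ref{lem:mean} and Corollary~\ref{cor:tail}, with $\lambda=2\ln(\sigma/\rho)$.

For part~2, define small sets and choose $n$ as in the tensor case. Let $\phi$ have first component $\sum_{S\subseteq[n],\,|S|\leq d}\prod_{i\in S}x_i$ and all other components zero. The atoms are now:
\begin{itemize}
\item the maps $c\phi_{|B}$ with $c\in\Gamma$ and $B$ small, each of cost $r/L$;
\item the maps that vanish when some single variable is set to zero, each of cost $1$.
\end{itemize}
Let $\rk(\psi)$ be the minimum of $r$ and the total costs of all expressions of $\psi$ as a finite sum of atoms. Each kind of atom is preserved by restrictions and by multiplication by $\Gamma$. Also, $\psi_{|I\cup\{i\}}-\psi_{|I}$ is always an atom of cost $1$. Hence $\rk$ is a $\Gamma$-invariant natural rank function, and $\rk(\phi_{|I})\leq r/L$ with probability at least $1/3$.

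Suppose that $\rk(\phi)<r$. By setting fewer than $r$ variables to zero, we can kill all atoms of the second kind in a cheapest expression for $\phi$. This leaves a set $\Omega\subseteq[n]$ with $|\Omega|>n-r$ and an identity
\[
\phi_{|\Omega}=\sum_jc_j\phi_{|B_j\cap\Omega}
\]
with fewer than $L$ terms, in which each $B_j$ is small. Comparing coefficients shows that the pairs $(c_j,B_j\cap\Omega)$ form a $d$-cover of $\Omega$. Its density under the uniform measure is less than $\sigma$, contrary to the definition of $L$. So $\rk(\phi)=r$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:mean} also gives $T=\sum_jc_jT_{|I_j^d}$ for $T\in(\F^n)^{\otimes d}$. For a natural tensor rank, $I\mapsto\rk(T_{|I^d})/d$ is monotone and $1$-Lipschitz. So if $\rk(-T)=\rk(T)$ for all $T$, then Theorem~\ref{thm:poly} holds for the principal restrictions $T_{|I^d}$ of \cite[Corollary~1.5]{BCS}, with the exponents in the failure probabilities divided by $d$.
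\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

The restriction theorem for polynomial maps enters~\cite{BBCN} through an equidistribution lemma for noisy inputs \cite[Lemma~5.6]{BBCN}, to which we can now give an exponential bound. Let $\F$ be finite. The natural rank function $\arank_d$ is defined by letting $|\F|^{-\arank_d(\phi)}$ be the largest probability with which $\phi$ agrees with a map of degree less than $d$ at a uniform point. Fix $y\in\F^n$, and let $Z$ arise from $y$ by replacing the coordinates in $I\sim[n]_\sigma$ with independent uniform elements. Given $I$, the map $\phi(Z)$ differs from $\phi_{|I}(Z)$ by a map of degree less than $d$ in the resampled coordinates. With $r=\arank_d(\phi)$ and $\kappa=\frac1{20}(\sigma/6)^d$, Theorem~\ref{thm:poly} thus gives
\[
\Pr[\phi(Z)=u]\leq\Exp\,|\F|^{-\arank_d(\phi_{|I})}\leq e^{-\kappa r}+|\F|^{-\kappa r}\qquad\text{for all }u\in\F^k.
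\]

\medskip
Theorem~\ref{thm:values} does not evaluate the covering numbers at every density, and doing so would decide the existence of finite projective planes. Let $q\geq2$ be any multiple of $\charac\F>0$, and put $\tau=(q+1)/(q^2+q+1)<1/q$. We claim that, for $\sigma$ slightly larger than $\tau$, we have $N_2(\sigma)=q^2+q+1$ if and only if there is a projective plane of order $q$.

The lines of such a plane form a $2$-cover of density $\tau$, which is optimal by~\eqref{eq:lower}. Conversely, there are only finitely many systems of $q^2+q+1$ sets once we merge points lying in the same sets. By compactness, if $\sigma$ is close enough to $\tau$, a cover of this size and density less than $\sigma$ yields one of density at most $\tau$. The sets containing a point $\omega$ have union $\Omega$, so there are at least $q+1$ of them. By averaging, there are exactly $q+1$ whenever $\mu(\omega)>0$. The index sets $\{j:\omega\in B_j\}$ for these points form an intersecting $(q+1)$-uniform hypergraph, on which the weights $\mu(\omega)/\tau$ give a fractional matching of value greater than $q$. By a theorem of F\"uredi~\cite{Furedi}, such a hypergraph is a projective plane of order $q$.

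For tensors in characteristic zero, we do not know whether $P_d(\sigma)=(\lfloor1/\sigma\rfloor+1)^d$ holds for all $d\geq3$ and $\sigma\leq1/2$.

\medskip
The rank functions that attain the threshold were built for the purpose, so one might hope that the standard ranks retain the fraction $\sigma^d$ at every density. This is false for the slice rank and the geometric rank. Consider the $4$-tensor
\[
x_1y_1z_0w_0+x_2y_0z_1w_0+x_3y_0z_0w_1.
\]
Any two of its monomials share a variable, while no variable is common to all three. The coefficients of $x_1,x_2,x_3$ therefore define a variety of codimension $2$. Since the geometric rank is at most the slice rank~\cite{KMZ}, a direct sum of $s$ copies has both ranks equal to $2s$.

A restriction of one copy has slice rank $0$ if no monomial survives, and at most $1$ unless all nine variables survive. Its expected slice rank is thus at most $3\sigma^4-3\sigma^7+2\sigma^9$, which is less than $2\sigma^4$ at $\sigma=0.95$. By the law of large numbers, both ranks have threshold below $\sigma^4$ at this density. Finding the thresholds of the individual ranks at a fixed density remains open.

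\medskip
Finally, for tensors we have determined the large deviation rate asymptotically as $\sigma\to0$. For polynomial maps, the exponent in the second part of Theorem~\ref{thm:poly} is smaller than that of the diagonal example by a factor of order $d$. We leave open whether every scale-invariant natural rank function satisfies
\[
\Exp_{I\sim[n]_\sigma}\,z^{\rk(\phi_{|I})}\leq\exp\big(-(1-o(1))(1-z)\,\sigma^d\rk(\phi)\big)
\]
for fixed $d$ and $z\in(0,1)$ as $\sigma\to0$.

\begin{thebibliography}{99}

\bibitem{ABHK} N. Alon, T. Bohman, R. Holzman and D. J. Kleitman, On partitions of discrete boxes, \emph{Discrete Math.} 257 (2002), 255--258.

\bibitem{BBCN} J. Bri\"et, H. Buhrman, D. Castro-Silva and N. M. P. Neumann, Noisy decoding by shallow circuits with parities: classical and quantum, arXiv:2302.02870.

\bibitem{BCS} J. Bri\"et and D. Castro-Silva, Random restrictions of high-rank tensors and polynomial maps, \emph{Discrete Analysis} 2024:9.

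\bibitem{DK} J. Draisma and T. Karam, On subtensors of high partition rank, arXiv:2303.03485.

\bibitem{FF} P. Frankl and Z. F\"uredi, Finite projective spaces and intersecting hypergraphs, \emph{Combinatorica} 6 (1986), 335--354.

\bibitem{FP} P. Frankl and J. Pach, On the number of sets in a null $t$-design, \emph{European J. Combin.} 4 (1983), 21--23.

\bibitem{Furedi} Z. F\"uredi, Maximum degree and fractional matchings in uniform hypergraphs, \emph{Combinatorica} 1 (1981), 155--162.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, \emph{Mem. Amer. Math. Soc.} 284 (2023).

\bibitem{Karam} T. Karam, High-rank subtensors of high-rank tensors, \emph{Advances in Combinatorics} 2026:10.

\bibitem{Keevash} P. Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz and J. Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, \emph{Discrete Analysis} 2023:1.

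\bibitem{Meth} P. Methawisal, Linear-size coordinate subtensors for slice rank and partition rank, arXiv:2612.35562.

\bibitem{Schonheim} J. Sch\"onheim, On coverings, \emph{Pacific J. Math.} 14 (1964), 1405--1411.

\bibitem{Talagrand} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\bibitem{Tao} T. Tao, A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound, blog post, 2016.

\end{thebibliography}

\end{document}
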